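\documentclass{article}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\trivlist\item[]\textit{Proof.\/} }{\hspace*{\fill}$\Box$\endtrivlist}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\logic}{\mathcal{L}}
\newcommand{\modM}{\mathfrak{M}}
\newcommand{\val}[1]{[\![ #1 ]\!]}

\begin{document}
\title{A short proof of the Butz--Moerdijk\\ definability theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

This note gives a short proof of a theorem of Butz and Moerdijk~\cite{BM}.
The theorem says that every first order theory $T$ has a Boolean valued model
which satisfies only the consequences of~$T$, and in which invariance under
automorphisms implies definability.

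The proof in~\cite{BM}, which is the only earlier one we know of, takes its
truth values to be the clopen subsets of a space of enumerated models of~$T$.
Such a set need not be the value of a formula. An invariant predicate is
therefore first shown to be a possibly infinite join of definable ones; the
same is done for its complement; and the compactness theorem then makes the
joins finite.

We will use the Lindenbaum algebra of $T$ instead. There every truth value is
given by a single formula, and a definition of an invariant predicate can be
read off from its value at one tuple. To check that the definition is correct
takes one permutation and one substitution. The argument uses no topology and
no two--valued models, and it needs neither the completeness, compactness and
L\"owenheim--Skolem theorems nor the axiom of choice. Only the rules of the
predicate calculus are assumed.

The model itself is classical. With variables in place of constants, it
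underlies Rasiowa and Sikorski's proof of the completeness theorem~\cite{RS}
(see also~\cite{Scott}), and Lemma~\ref{interpretation} below comes from that
proof. The technique of permuting finitely many names to fresh ones is familiar
from the theory of nominal sets~\cite{GP}, and the Lindenbaum algebra with its
permutation action is treated from that point of view
in~\cite[\S9]{Gabbay}. What we add is the observation that this model already
has the definability property. For the related theorem of Svenonius on
two--valued models, and a combinatorial version of it, see~\cite{SS}.

\section{Preliminary definitions}
\label{preliminary}

Our definitions are those of~\cite{BM}. Let $\logic$ be a first order language
with equality, over a signature of any size, and let $\vdash$ be derivability
in the usual classical predicate calculus (so that $\vdash\exists x\,x=x$).
Letters such as $x,y,a,b,m$ may stand for finite tuples, possibly empty, and
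an equation between tuples is the conjunction of the equations between their
entries.

A {\em Boolean valued interpretation\/} $\modM=(B,|\modM|,\val{-})$ consists
of a Boolean algebra~$B$, a set~$|\modM|$, and a value $\val{\varphi(m)}\in B$
for each formula $\varphi(x_1,\ldots,x_n)$ of $\logic$ and each
$m\in|\modM|^n$, subject to three conditions:
\begin{enumerate}
\item $\val{-}$ takes the connectives to the corresponding operations of~$B$.
\item $\val{\exists z\,\varphi(z,m)}$ is the supremum in $B$ of the values
      $\val{\varphi(k,m)}$ for $k\in|\modM|$, and
      $\val{\forall z\,\varphi(z,m)}$ is their infimum.
\item If $\vdash\varphi$, then $\val{\varphi(m)}=1$ for every~$m$.
\end{enumerate}
As in~\cite{BM}, the algebra $B$ need not be complete
(cf.~Remark~\ref{remarks}(iii)), and a function symbol or constant $f$ is
interpreted by its graph $\val{f(m)=k}$.

The notation $\modM\models\varphi$ means that $\val{\varphi(m)}=1$ for
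every~$m$. The interpretation is a {\em model\/} of $T$ if $T\vdash\varphi$
implies $\modM\models\varphi$.

\section{Invariant predicates and statement of the theorem}

An {\em automorphism\/} of $\modM$ is a pair $\pi=(\pi_0,\pi_1)$, where
$\pi_0$ is an automorphism of $B$ and $\pi_1$ is a permutation of~$|\modM|$,
such that $\pi_0\val{\varphi(m)}=\val{\varphi(\pi_1m)}$ for all $\varphi$
and~$m$. An $n$--ary {\em predicate\/} is a map $p\colon|\modM|^n\to B$ which
is extensional, that is,
\begin{equation}\label{extensional}
p(m)\wedge\val{m=m'}\leq p(m')\qquad\mbox{for all $m,m'$.}
\end{equation}
We call $p$ {\em invariant\/} under $\pi$ if $p(\pi_1m)=\pi_0p(m)$ for
all~$m$, and {\em definable\/} if there is one formula $\psi(x)$ of $\logic$
with $p(m)=\val{\psi(m)}$ for all~$m$.

\begin{theorem}[Butz--Moerdijk]\label{main}
Every first order theory $T$ has a Boolean valued model $\modM$ with the
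following properties.
\begin{enumerate}
\item $\modM$ is conservative: a sentence of $\logic$ holds in $\modM$ if and
      only if it is provable from~$T$.
\item Every predicate on $\modM$ which is invariant under all automorphisms
      is definable.
\end{enumerate}
\end{theorem}

The model is described in \S\ref{construction}, and the two properties are
proved in~\S\ref{proofs}.

\section{Construction of the model}
\label{construction}

Add to $\logic$ a countably infinite set $C$ of new constants, and call the
resulting language~$\logic(C)$. We will use the rule of generalisation on
constants: if $c$ is a tuple of distinct elements of~$C$, none of which occurs
in the $\logic(C)$--formula~$\chi(x)$, then
\begin{equation}\label{constants}
T\vdash\chi(c)\quad\mbox{implies}\quad T\vdash\forall x\,\chi(x).
\end{equation}
Indeed, the axioms of $T$ do not mention~$c$, so one can replace $c$ by unused
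variables throughout a derivation, and then generalise. The same replacement
shows that an $\logic$--formula which is provable from $T$ in $\logic(C)$ is
already provable from $T$ in~$\logic$.

Let $B$ be the Lindenbaum algebra of $T$ in~$\logic(C)$. Its elements are the
classes $[\sigma]$ of $\logic(C)$--sentences under $T$--provable equivalence,
its operations are induced by the connectives, and
$$[\sigma]\leq[\tau]\quad\mbox{iff}\quad T\vdash\sigma\to\tau.$$
Define $\modM=(B,|\modM|,\val{-})$ by
$$|\modM|=C,\qquad\val{\varphi(m)}=[\varphi(m)],$$
where on the right the constants $m$ are substituted for the free variables
of~$\varphi$.

\begin{lemma}\label{interpretation}
$\modM$ is a Boolean valued interpretation of~$\logic$.
\end{lemma}

\begin{proof}
Conditions (i) and (iii) of \S\ref{preliminary} hold by the definition of~$B$.
For~(ii), the class $[\exists z\,\varphi(z,m)]$ is clearly an upper bound of
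the classes $[\varphi(k,m)]$, $k\in C$. Given any upper bound~$[\sigma]$, take
$k\in C$ occurring neither in $m$ nor in~$\sigma$. Then
$T\vdash\varphi(k,m)\to\sigma$, so
$T\vdash\forall z\,(\varphi(z,m)\to\sigma)$ by~(\ref{constants}), and hence
$[\exists z\,\varphi(z,m)]\leq[\sigma]$. The same argument with the
implications reversed shows that $[\forall z\,\varphi(z,m)]$ is the greatest
lower bound.
\end{proof}

\section{Proof of the theorem}
\label{proofs}

Part (i) of Theorem~\ref{main} is built into the construction.

\begin{proposition}
The interpretation $\modM$ is a model of~$T$, and it is conservative.
\end{proposition}

\begin{proof}
If $T\vdash\varphi(x)$, then $T\vdash\varphi(m)$ for all~$m$, so
$\modM\models\varphi$. Conversely, for a sentence~$\sigma$, the equation
$[\sigma]=1$ says that $T\vdash\sigma$.
\end{proof}

Any permutation $\pi_1$ of $C$ acts on $\logic(C)$--sentences by renaming
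constants. The renaming and its inverse fix the axioms of~$T$, commute with
the connectives, and take derivations to derivations. So
$\pi_0[\varphi(m)]=[\varphi(\pi_1m)]$ is a well defined automorphism of~$B$,
and $(\pi_0,\pi_1)$ is an automorphism of~$\modM$. Part (ii) of the theorem is
therefore a consequence of the next proposition.

\begin{proposition}\label{definable}
A predicate $p\colon C^n\to B$ which is invariant under the permutations of
$C$ is definable.
\end{proposition}

\begin{proof}
Fix a tuple $a\in C^n$ with distinct entries. The value $p(a)$ is the class of
a sentence, so we can write
$$p(a)=[\varphi(a,b)],$$
where $\varphi(x,y)$ is a formula of~$\logic$, and $b$ lists without
repetition the elements of $C$ which occur in that sentence but not in~$a$. We
show that $\exists y\,\varphi(x,y)$ defines~$p$.

Let $m\in C^n$ be arbitrary, with repeated entries allowed, and write
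$p(m)=[\sigma]$. Since $C$ is infinite, some permutation of $C$ moves $(a,b)$
to a tuple $(a',b')$ none of whose entries occurs in $m$ or in~$\sigma$. By
invariance, $p(a')=[\varphi(a',b')]$. Extensionality~(\ref{extensional}),
applied from $m$ to $a'$ and from $a'$ to~$m$, now says that
$$T\vdash\ a'=m\ \to\ \bigl(\sigma\leftrightarrow\varphi(a',b')\bigr).$$
The entries of $(a',b')$ are distinct, and do not occur in $m$, $\sigma$
or~$\varphi(x,y)$. Thus (\ref{constants}) gives
$$T\vdash\ \forall x\,\forall y\,
   \bigl(x=m\ \to\ (\sigma\leftrightarrow\varphi(x,y))\bigr).$$
Substituting $m$ for~$x$, we get
$T\vdash\forall y\,(\sigma\leftrightarrow\varphi(m,y))$. As $\sigma$ is a
sentence, it follows that
$T\vdash\sigma\leftrightarrow\exists y\,\varphi(m,y)$. In other words,
$p(m)=\val{\exists y\,\varphi(m,y)}$.
\end{proof}

This proves Theorem~\ref{main}. We end with three comments, on which the proof
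does not depend.

\begin{remark}\label{remarks}
\normalfont
(i) For a countable language, $\modM$ is isomorphic to the model
of~\cite{BM} with its algebra cut down to the values of formulas, as one sees
from the completeness theorem for countable models. The local definability
lemmas and the compactness argument of~\cite{BM} deal with the remaining
clopen sets. We do not reprove their result about that larger algebra; the
theorem does not require it.

\smallskip
(ii) For a many sorted theory, take infinitely many new constants of each
sort, and permutations which preserve sorts; the proof is unchanged. Moreover,
no step used the law of the excluded middle in the object logic. The same
proof therefore gives the theorem for intuitionistic theories, with Heyting
algebras in place of Boolean ones.

\smallskip
(iii) No proof of the theorem can make $B$ complete in general. Let $T$ be the
empty theory in the language of pure equality, and let $\sigma_k$ say that
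there are exactly $k$ elements ($k\geq1$). In any conservative model, the
values $\val{\sigma_k}$ are nonzero, pairwise disjoint, and fixed by all
automorphisms. If $B$ were complete, each set $A$ of positive integers would
give a different invariant predicate, with constant value
$\bigvee_{k\in A}\val{\sigma_k}$. But there are only countably many formulas.
\end{remark}

\end{document}
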